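# Finite-amplitude phonons in a rapidly expanding Bose-Einstein condensate: a nonlinear law for Hubble friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theory of phonon redshift and Hubble friction in a ring-shaped Bose-Einstein condensate to waves of finite amplitude. From the three-dimensional Gross-Pitaevskii equation we derive the amplitude and phase of every harmonic, with an error bound, for subsonic or supersonic ramps of the radius and up to wave breaking. Steepening shifts the friction coefficient inferred from the fundamental mode. When the ramp promptly follows the imprinting of the wave, we find the shift in closed form and prove that it is negative for every monotone expansion and every monotone contraction. The most accurate measurement shows an unexplained deficit of this sign in both directions. For its scale factor, our formula lowers the coefficient from 0.50 to 0.37 (slow ramp) or 0.41 (sudden ramp) at the onset of breaking.

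---

Sound in a moving fluid behaves as a field in curved spacetime [1]. Eckel *et al.* used this correspondence to turn a ring-shaped Bose-Einstein condensate (BEC) of growing radius $R(t)$ into a laboratory universe [2]. They described the phase amplitude of the $m$th azimuthal phonon by

$$
\ddot\phi_m+\Big[\frac{\omega}{Q}+\gamma_H\frac{\dot R}{R}\Big]\dot\phi_m+\omega^2\phi_m=0,\qquad \omega\propto R^{-1-\alpha/2}, \tag{1}
$$

where $Q$ is a quality factor and $\alpha=4/7$ for their trap. They predicted a Hubble friction coefficient $\gamma_H=1$ and measured $0.55(21)$. Gomez Llorente and Plata [3], and then Eckel and Jacobson [4], included the changing cross section of the ring and obtained $\gamma_H=\alpha$. These treatments, like later work on particle production [5,6], are linear in the phonon field.

A more accurate experiment disagrees with $\gamma_H=\alpha$. Banik *et al.* found $(\alpha,\gamma_H)=(0.47(1),\,0.28(4))$ for expansion and $(0.52(3),\,0.36(3))$ for contraction [7]. They listed ring thickness, radial excitation and nonlinear damping as possible causes. In static rings, Woffinden *et al.* have since observed a $Q$ inversely proportional to amplitude and traced it to harmonic generation [8]. To our knowledge, the effect of this process on $\gamma_H$ has not been calculated.

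Here we calculate it in three steps. First, we derive a nonlinear replacement for Eq. (1) from the Gross-Pitaevskii equation (GPE), with an error of second order in the ring's thickness. Second, we solve it over times long enough for a weak wave to steepen by an amount of order one. Third, we prove that steepening makes the inferred $\gamma_H$ smaller than $\alpha$ for both directions of the ramp.

*Nonlinear wave equation —* We set $\hbar$, the atomic mass and the transverse size of the trap to unity. We write $R=r(\tau)/\delta$ with $\tau=\delta t$ and $r(0)=1$, so that $\delta$ is the initial ratio of thickness to radius. The velocity $\dot R=dr/d\tau$ is independent of $\delta$ and may be supersonic.

The trap $V(y,z)$, with $y=\rho-R$, is smooth on a bounded, connected cross section $\Sigma$ with a smooth hard wall. Both $V$ and $\Sigma$ are symmetric under $y\to-y$. This covers box traps as well as harmonic or quartic traps with distant walls.

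Let $\mu(\nu)$ be the exact GPE chemical potential of the straightened trap at line density $\nu$, measured relative to the initial mean density. Define

$$
c^2=\nu\,\frac{d\mu}{d\nu},\qquad \alpha=\frac{d\ln c^2}{d\ln\nu},\qquad c_\theta=c(1/r).
$$

We make no Thomas-Fermi approximation and assume only that $|\alpha|<2$ at the densities visited.

Let $n(\theta,\tau)$ be the atom number per unit angle, normalized to unit mean, and let $\ell/r$ be the azimuthal velocity. Appendix A proves that, at any amplitude and for as long as the flow is smooth, the Fourier components of the GPE solution obey

$$
\partial_\tau n+\partial_\theta\Big(\frac{n\ell}{r^2}\Big)=0,\qquad
\partial_\tau\ell+\partial_\theta\Big[\frac{\ell^2}{2r^2}+\mu\Big(\frac nr\Big)\Big]=0 \tag{2}
$$

with an error $O(\delta^2)$. Thickness and radial excitation therefore have no first-order effect on these components. For static straight traps, such equations are the familiar local-density hydrodynamics [9]. A rigorous reduction in a different regime, with linear transverse modes, is given in Ref. [10].

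We introduce $x=m\theta$, the Mach number $v=\ell/(rc_\theta)$, and the oscillation phase $\varphi=\int\omega\,dt$, where $\omega=mc_\theta/R$. Equation (2) becomes

$$
\partial_\varphi n+\partial_x(nv)=0,\qquad
\partial_\varphi v+v\,\partial_xv+\frac{c^2}{c_\theta^2}\frac{\partial_xn}{n}=-\Gamma v, \tag{3}
$$

where $\Gamma=d\ln(rc_\theta)/d\varphi=(1-\alpha/2)\dot R/(\omega R)$. Linearization returns Eq. (1) with $Q=\infty$ and $\gamma_H=\alpha$. The same competition between steepening and expansion governs the stability of cosmological fluids [11].

*Redshift and steepening —* We imprint the standing wave

$$
n=1+\epsilon\cos\varphi_0\cos x,\qquad v=\epsilon\sin\varphi_0\sin x,
$$

with each cross section in its local ground state. The ring is held at $R_i$, ramped smoothly to $R_f=aR_i$, and held again. The ramp profile $r(\tau)$ is fixed but arbitrary. To a hold lasting a phase $\Delta\varphi$ we assign the *age*

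$$
\sigma=\tfrac14(2+\alpha)\,\epsilon\,\Delta\varphi , \tag{4}
$$

with $\alpha$ evaluated at that radius. The two holds have ages $\sigma_1$ and $\sigma_2$. For $\epsilon=0.1$ and $\alpha=1/2$, an age of one takes only 2.5 periods.

Let $N$ and $\mathcal L$ be the number and angular momentum per unit angle of the full GPE solution, normalized like $n$ and $n\ell$. The two quadratures of the $j$th harmonic form the complex amplitude

$$
Z_j=\frac1{\pi\epsilon}\oint\Big[N\cos jm\theta-\frac{i\mathcal L}{rc_\theta}\sin jm\theta\Big]d\theta .
$$

Initially $Z_1=e^{-i\varphi_0}$, and the other harmonics vanish at leading order.

**Theorem 1.** Write $U(x)=\mathrm{Re}\sum_{j\ge1}Z_je^{ijx}$. Apart from the free rotation $e^{-ij\Delta\varphi}$, let a hold act as

$$
Z_j\to\frac{i}{\pi j\sigma}\int_0^{2\pi}e^{-ij[x+\sigma U(x)]}\,dx , \tag{5}
$$

and let the ramp act as $Z_j\to A_jZ_j+B_j\bar Z_j$, where

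$$
\frac{dA_j}{d\varphi}=-\frac\Gamma2\big(A_j-e^{2ij\varphi}\bar B_j\big),\qquad
\frac{dB_j}{d\varphi}=-\frac\Gamma2\big(B_j-e^{2ij\varphi}\bar A_j\big). \tag{6}
$$

Here $A_j=1$, $B_j=0$ and $\varphi=0$ at the start of the ramp. Fix the ages below breaking, meaning $\sigma\max(-\partial_xU)<1$ at the start of each hold. Then, as $\epsilon\to0$ and $\delta/\epsilon\to0$, these maps give each $Z_j$ of the three-dimensional GPE with an error $O(\epsilon+\delta^2/\epsilon^2)$.

The proof is in Appendix B. For a sinusoid, Eq. (5) multiplies the fundamental by Fubini's classical factor [12],

$$
F(\sigma)=\frac{2J_1(\sigma)}{\sigma}=1-\frac{\sigma^2}8+\frac{\sigma^4}{192}-\cdots ,
$$

which is positive and strictly decreasing on $(0,1]$ because $F'=-2J_2(\sigma)/\sigma$.

We call the ramp *prompt* if $\sigma_1=0$. Any fixed number of periods before the ramp can be counted as part of it. In this case the final amplitude is, up to free rotation,

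$$
Z_1=h_1F(G\sigma_2),\qquad h_1=A_1e^{-i\varphi_1}+B_1e^{i\varphi_1},\qquad G=|h_1|, \tag{7}
$$

where $\varphi_1$ is the phase of the wave when the ramp begins and $G$ is the gain of linear theory.

Since $F$ is real, the redshift is unchanged. We write it as $\omega_i/\omega_f=a^{1+\bar\alpha/2}$, so that $\bar\alpha=\alpha$ when $\alpha$ is constant. The amplitude does change, because the ramp multiplies the subsequent rate of aging by $G$.

*Apparent Hubble friction —* To connect this result with $\gamma_H$, we use a consequence of Eq. (1) that holds for every ramp. The density amplitude in that model is proportional to $R^\alpha\dot\phi_m$ [7], and the Mach number to $\phi_m/(Rc_\theta)$. By Liouville's formula, the linear map from initial to final $Z_1$ has determinant $\kappa\,a^{\alpha-\gamma_H}e^{-\varphi/Q}$, where $\varphi$ is the total elapsed phase and

$$
\kappa=e^{-\int\Gamma d\varphi}=a^{\bar\alpha/2-1}.
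$$

Dividing by the determinant for a static ring, after the same number of oscillations, eliminates $Q$.

We extract $\gamma_H$ from the nonlinear evolution in the same way. We vary $\varphi_0$ uniformly, fit the final $Z_1$ by least squares to $\tilde Ae^{-i\varphi_0}+\tilde Be^{i\varphi_0}$, and set

$$
D=|\tilde A|^2-|\tilde B|^2,\qquad D/D_{\rm static}=\kappa\,a^{\bar\alpha-\gamma_H}. \tag{8}
$$

The static reference has the same total age $\sigma_1+\sigma_2$, which for constant $\alpha$ means the same number of oscillations. On data obeying Eq. (1), this procedure returns $\gamma_H$ exactly.

**Theorem 2.** Let the ramp be monotone, with $a\neq1$ and any speed. In the limit of Theorem 1 the following hold.

(i) For a prompt ramp and $0<\sigma_2<1/\max(1,\max_{\varphi_1}G)$,

$$
\gamma_H=\bar\alpha-\frac1{\ln a}\,
\ln\frac{\langle F(G\sigma_2)\rangle^2-\big|\langle F(G\sigma_2)e^{2i\varphi_1}\rangle\big|^2}{F(\sigma_2)^2}\;<\;\bar\alpha , \tag{9}
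$$

where the brackets average over $\varphi_1$.

(ii) For any timing of the ramp,

$$
(\bar\alpha-\gamma_H)\ln a=\frac{\sigma_1\sigma_2}{2}(1-C_1)+\frac{\sigma_2^2}{4}(1-C_2)+O\big(\sigma_2(\sigma_1+\sigma_2)^2\big), \tag{10}
$$

where $C_1=\mathrm{Re}(A_2\bar A_1^2+B_2\bar B_1^2)/\kappa$ and $C_2=\langle G^2\rangle$. If $1/3<\kappa<3$, then $\gamma_H<\bar\alpha$ for all sufficiently small ages with $\sigma_2>0$. The threshold $1/3$ is sharp.

The proof is in Appendix C. The sign has a simple origin. Expansion weakens the wave, so it loses less to its harmonics than the reference wave does, and part of the Hubble attenuation is hidden. Contraction strengthens the wave, so it loses more, and part of the Hubble amplification is hidden. Both appear as a weaker friction.

*Comparison with experiment —* Reference [7] used radii of 11.9 and 38.4 μm with $\alpha\approx1/2$. This gives $\kappa=0.415$ for expansion and $2.41$ for contraction. The largest expansion of Ref. [2] has $\kappa=0.365$. All three values lie in the range of Theorem 2(ii).

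Equation (9) is easy to evaluate in two limits. A ramp much longer than the phonon period has $G^2=\kappa$. A much shorter one has $G^2=\cos^2\varphi_1+\kappa^2\sin^2\varphi_1$. Inserting the series for $F$, with $\sigma_2$ at the upper end of its range, gives the following values of $\gamma_H$.

| | Expansion | Contraction |
|---|---|---|
| Linear theory [3,4] | 0.50 | 0.50 |
| Eq. (9), sudden ramp | 0.41 | 0.41 |
| Eq. (9), slow ramp | 0.37 | 0.37 |
| Measured [7] | 0.28(4) | 0.36(3) |

The predicted deficit has the observed sign in both directions. Before any wave has broken it reaches $0.09$ to $0.13$, compared with measured deficits $\alpha-\gamma_H$ of about $0.19$ and $0.16$.

The table is not a fit. The experiment delayed its ramps, allowed $Q$ to depend on radius, and had $\delta\approx0.2$ at the smaller radius. It may also have continued past breaking. We have therefore established a mechanism of the right sign and comparable size, but not that it accounts for the entire discrepancy.

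*Discussion and Outlook —* The linear law $\gamma_H=\alpha$ needs more than a thin ring and a weak wave. It also needs the product of the amplitude and the number of observed oscillations to be small. At fixed age, the shift in Eq. (9) survives in the limit where thickness and radial corrections disappear.

This suggests two tests. At fixed timing and small age, Eq. (10) predicts a deficit proportional to $\epsilon^2$, so extrapolation to zero amplitude should restore $\gamma_H=\bar\alpha$. In addition, after a prompt ramp Theorem 1 gives

$$
|Z_2/Z_1|=\frac{J_2(2G\sigma_2)}{2J_1(G\sigma_2)},
$$

which reaches $0.40$ at breaking. The second harmonic thus measures $G\sigma_2$ and allows the factor $F$ to be divided out.

Our results assume zero temperature and axial symmetry, and they stop at breaking. In ordinary acoustics, Blackstock's solution continues $F$ beyond that point [13]. A condensate instead forms dispersive shocks, and the corresponding Hubble law remains open.

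## Appendix A: Reduction of the Gross-Pitaevskii equation

Let $b=r+\delta y$, let primes on $r$ denote $d/d\tau$, and absorb the initial line density into the coupling $g>0$. The substitution $\psi=b^{-1/2}\exp[i\dot Ry+\frac i2\int\dot R^2dt]\,u$ turns the GPE exactly into

$$
i\delta\,u_\tau=\Big[H_\perp+\delta r''y-\frac{\delta^2}{8b^2}+\frac gb|u|^2\Big]u-\frac{\delta^2}{2b^2}u_{\theta\theta}, \tag{A1}
$$

where $H_\perp=-\frac12\nabla_\perp^2+V$. We have $N=\int_\Sigma|u|^2$ and $\mathcal L=\delta\int_\Sigma\mathrm{Im}\,\bar uu_\theta$. We take solutions in the class $C_\tau(H^2\cap H_0^1)\cap C^1_\tau L^2$, but use no bound on the $H^2$ norm. Unlabeled norms and inner products refer to $L^2(\Sigma)$.

Let $f>0$ be the transverse ground state at line density $\nu$, so that

$$
Lf=0,\qquad L=H_\perp+gf^2-\mu,\qquad \|f\|^2=\nu .
$$

Because $f$ is positive, $L\ge0$ has a simple zero eigenvalue and a gap. The operator $L+2gf^2$ is strictly positive, so $f$ depends smoothly on $\mu$, with $f_\mu=(L+2gf^2)^{-1}f$ and $d\nu/d\mu>0$.

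Given a solution of Eq. (2) with $\oint\ell\,d\theta=0$, we evaluate these objects at $\nu=n/r$ and set $w_0=\sqrt r f$. We define $\Phi$ by $\Phi_\theta=\ell$ and $\Phi_\tau=-\mu-\ell^2/2r^2$.

**Proposition.** Suppose that $(n,\ell)$ is smooth, that $r$ and $n$ are bounded above and away from zero, and that

$$
\lambda=|r'|+|r''|+|r'''|+\|n-1\|_{C^4}+\|\ell\|_{C^4}
$$

is bounded. Let $u=e^{i\Phi/\delta}w_0$ at $\tau=0$. For small $\delta$, each Fourier coefficient of $N-n$ and of $\mathcal L-n\ell$ has modulus at most

$$
C(1+\tau)\,\delta^2\exp\Big(C\int_0^\tau\lambda\,d\tau\Big). \tag{A2}
$$

The constant depends only on the mode number, the trap, $g$ and the stated bounds.

We use the modulated-energy method [14], with a correction term that accounts for compression of the transverse profile.

**Setup.** Define $k=\sqrt r\,(f/2-c^2f_\mu)$ and $\beta=c^2(1-2gff_\mu)$. Differentiating $Lf=0$ and $\|f\|^2=\nu$ with respect to $\mu$ gives

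$$
\langle w_0,k\rangle=0,\quad Lk=-\beta w_0,\quad \int_\Sigma\beta w_0^2=0,\quad \beta-\frac{2g}{r}w_0k=c^2-gf^2. \tag{A3}
$$

Let $\Omega=\ell/b^2$, $\Omega_0=\ell/r^2$, $\mathcal D=\partial_\tau+\Omega_0\partial_\theta$ and $\Theta=r'/r+\partial_\theta\Omega_0$. Continuity gives $\mathcal D\mu=-c^2\Theta$, and hence

$$
\mathcal DL=\Theta\beta,\qquad \partial_\tau w_0^2+\partial_\theta(\Omega_0w_0^2)=2\Theta w_0k. \tag{A4}
$$

With $u=e^{i\Phi/\delta}w$ and $q=|w|^2-w_0^2$, Eq. (A1) reads

$$
w_\tau=Tw-\frac i\delta\Big[L+p-\frac{\delta^2}{2b^2}\partial_\theta^2\Big]w,\qquad T=-\Omega\partial_\theta-\tfrac12\Omega_\theta , \tag{A5}
$$

where $p=gq/b+\delta W$ and

$$
\delta W=gw_0^2\Big(\frac1b-\frac1r\Big)+\frac{\ell^2}2\Big(\frac1{b^2}-\frac1{r^2}\Big)+\delta r''y-\frac{\delta^2}{8b^2}.
$$

The function $W$ is bounded and is odd in $y$ up to $O(\delta)$. Its $\tau$ and $\theta$ derivatives are $O(\lambda)$. We split $T=T_0+T_1$, where $T_0$ contains $\Omega_0$ in place of $\Omega$. The coefficients of $T_1$ are $O(\delta\lambda)$.

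The modulated energy is

$$
\mathcal H=\oint\!\!\int_\Sigma\Big[\frac{\delta^2}{2b^2}|w_\theta|^2+\bar wLw+\frac{b}{2g}p^2\Big]\ge0 .
$$

We set $\mathcal E=\mathcal H+\delta^2$, so that $\mathcal E(0)=O(\delta^2)$. Decompose $w=\zeta w_0+w_\perp$ with $\zeta=\langle w_0,w\rangle/n$, and define

$$
E(\theta)=\delta^2\|w_\theta\|^2+\|w_\perp\|_{H^1(\Sigma)}^2+\|p\|^2+\delta^2 .
$$

The gap of $L$ gives $\oint E\le C\mathcal E$. Also $\|q\|\le C\sqrt E$, so $|\|w\|^2-n|\le C\sqrt E$. It follows that

$$
\|w\|\,\|w_\perp\|+\big||\zeta|^2-1\big|\le C\sqrt E. \tag{A6}
$$

For the first term, use $\|w_\perp\|\le\sqrt E$ when $E\le1$ and $\|w_\perp\|\le\|w\|$ otherwise. For the second, use $n|\zeta|^2=\|w\|^2-\|w_\perp\|^2$. We also use the conservation law $\oint\|w\|^2=2\pi$.

**Energy balance.** The bracket in Eq. (A5), applied to $w$, is the variational derivative of $\mathcal H$. Thus only $T$ and the explicit time dependence change $\mathcal H$. We treat its three terms in turn.

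The first term contributes

$$
-\oint\!\!\int_\Sigma\frac{\delta^2}{b^2}\Big[\Big(\frac{r'}b+\Omega_\theta\Big)|w_\theta|^2+\tfrac12\Omega_{\theta\theta}\,\mathrm{Re}\,\bar w_\theta w\Big]=O(\lambda\mathcal E).
$$

The second contributes $\oint\langle w,(\Theta\beta+[L,T_1])w\rangle$, by Eq. (A4). The commutator is symmetric. It is a combination of $\partial_y\partial_\theta$, $\partial_y$, $\partial_\theta$ and $1$ with coefficients $O(\delta\lambda)$. Its expectation in $\zeta w_0$ vanishes because $L\zeta w_0=0$. Therefore

$$
\oint\langle w,[L,T_1]w\rangle=\mathrm{Re}\oint\langle w_\perp,[L,T_1](w+\zeta w_0)\rangle .
$$

Moving $\partial_y$ onto $w_\perp$ bounds this by $C\lambda\oint\|w_\perp\|_{H^1}(\delta\|w_\theta\|+\delta\|w\|)=O(\lambda\mathcal E)$.

For the third term, write $bp/g=|w|^2-n_*$ with $n_*=w_0^2-\delta bW/g$. Its contribution is

$$
-\oint\!\!\int_\Sigma\Big[\frac b{2g}\Big(\frac{r'}b+\Omega_\theta\Big)p^2+p\,\big(\partial_\tau n_*+\partial_\theta(\Omega n_*)\big)\Big].
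$$

By Eq. (A4), the last parenthesis equals $2\Theta w_0k+O(\delta\lambda)$. Adding the three contributions gives

$$
\frac{d\mathcal H}{d\tau}=\oint\Theta X+O(\lambda\mathcal E),\qquad X=\int_\Sigma\big(\beta|w|^2-2pw_0k\big). \tag{A7}
$$

**Correction term.** The quantity $X$ is linear in the error, so it must be removed before Gronwall's inequality is useful. For a real weight $\chi(\theta,\tau)$, define

$$
Y_\chi=\oint\chi\,\mathrm{Im}\big(\bar\zeta\langle k,w\rangle\big)=\oint\langle w,Kw\rangle,\qquad
K=\frac{\chi}{2in}\big(|w_0\rangle\langle k|-|k\rangle\langle w_0|\big).
$$

Let $|\chi|_1=\sup_\theta(|\chi|+|\chi_\theta|+|\chi_\tau|)$. We claim that

$$
|Y_\chi|\le C|\chi|_1\sqrt{\mathcal E},\qquad 2\delta\frac{dY_\chi}{d\tau}=\oint\chi X+O(|\chi|_1\mathcal E). \tag{A8}
$$

The first bound follows from $\langle k,w\rangle=\langle k,w_\perp\rangle$.

For the second, Eq. (A3) shows that the term $L+p$ in Eq. (A5) contributes

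$$
2\,\mathrm{Re}\oint\chi\Big[\bar\zeta\langle\beta w_0,w\rangle-\bar\zeta\langle k,pw\rangle+\frac1n\overline{\langle w_0,pw\rangle}\langle k,w_\perp\rangle\Big].
$$

We insert the identities

$$
2\,\mathrm{Re}\,\bar\zeta\langle\beta w_0,w\rangle=\int_\Sigma\beta\big(|w|^2-|w_\perp|^2\big),\qquad
\bar\zeta w=w_0+(|\zeta|^2-1)w_0+\bar\zeta w_\perp .
$$

By Eq. (A6), the contribution is $\oint\chi\,[X+O(E)]$.

Three contributions remain, each of size $O(|\chi|_1\mathcal E)$:

- The term with $\partial_\theta^2$, after one integration by parts, is bounded by $C|\chi|_1\delta^2\oint(\|w_\theta\|^2+\|w\|\|w_\theta\|)$.
- The term with $T_1$ is bounded by $C|\chi|_1\delta^2\oint\|w\|(\|w_\theta\|+\|w\|)$.
- The term with $T_0$ and the explicit time derivative combine to $2\delta\oint\langle w,(\mathcal DK)w\rangle$. The operator $\mathcal DK$ is $i$ times a real antisymmetric operator, so its expectation in $\zeta w_0$ vanishes. This leaves at most $C|\chi|_1\delta\oint\|w\|\|w_\perp\|$.

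This proves Eq. (A8). Now take $\chi=\Theta$, for which $|\Theta|_1=O(\lambda)$. For large enough $C_0$, the quantity $\mathcal H-2\delta Y_\Theta+C_0\delta^2$ is bounded above and below by positive multiples of $\mathcal E$. Its derivative is $O(\lambda\mathcal E)$, by Eqs. (A7) and (A8). Hence

$$
\mathcal E(\tau)\le C\delta^2\exp\Big(C\int_0^\tau\lambda\,d\tau\Big). \tag{A9}
$$

**Fourier components.** Equation (A1) has the exact conservation laws

$$
\partial_\tau N+\partial_\theta\!\int_\Sigma\frac{\ell|w|^2+\mathcal J}{b^2}=0,
$$

$$
\partial_\tau\mathcal L+\partial_\theta\!\int_\Sigma\Big[\frac{\ell^2|w|^2+2\ell\mathcal J+\delta^2|w_\theta|^2}{b^2}+\frac{g|w|^4}{2b}\Big]=\frac{\delta^2}4\partial_\theta^3\!\int_\Sigma\frac{|w|^2}{b^2},
$$

where $\mathcal J=\delta\,\mathrm{Im}\,\bar ww_\theta$ and $\mathcal L=\ell N+\int_\Sigma\mathcal J$.

In the variables $(n,n\ell)$, Eq. (2) has the fluxes $(n\ell/r^2,\;n\ell^2/r^2+rP)$. Here $P=\frac g2\int_\Sigma f^4$, which satisfies $dP/d\mu=\nu$ by Eq. (A3). Let $\mathsf M$ be the Jacobian of these fluxes, and let $\mathbf d=(N-n,\,\mathcal L-n\ell)$.

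We expand the exact fluxes using $|w|^2=w_0^2+q$ and $b=r+\delta y$. The terms of first order in $\delta$ that contain neither $q$ nor $\mathcal J$ are odd in $y$ and integrate to zero. The same parity argument and Eq. (A3) give

$$
\int_\Sigma gf^2q=c^2(N-n)-X+O(E).
$$

Subtracting Eq. (2) therefore yields

$$
\partial_\tau\mathbf d+\partial_\theta(\mathsf M\mathbf d)=\partial_\theta(0,X)+\partial_\theta\mathbf s_1+\partial_\theta^3\mathbf s_3 ,
$$

where $\mathbf s_1$ and $\mathbf s_3$ are $O(\mathcal E)$ in $L^1(d\theta)$.

Let $\boldsymbol\eta=(\eta_1,\eta_2)$ solve $\partial_\tau\boldsymbol\eta+\mathsf M^{T}\partial_\theta\boldsymbol\eta=0$, with the desired sine or cosine as final data. The matrix $\mathsf M$ has the distinct real eigenvalues $(\ell/r\pm c)/r$, and its derivatives are $O(\lambda)$. The standard hyperbolic energy estimate [15] bounds $\boldsymbol\eta$ in $H^4\subset C^3$ by $C\exp(C\int\lambda)$. Moreover,

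$$
\frac d{d\tau}\oint\boldsymbol\eta\cdot\mathbf d=-\oint X\,\partial_\theta\eta_2+O(\|\boldsymbol\eta\|_{C^3}\mathcal E).
$$

By Eq. (A8) with $\chi=\partial_\theta\eta_2$, the first term equals $-2\delta\,dY_\chi/d\tau$ up to the same error. We integrate from $\mathbf d(0)=0$ and use $\delta|Y_\chi|\le C|\chi|_1\mathcal E$ together with Eq. (A9). This gives Eq. (A2). ∎

## Appendix B: Evolution of the harmonics

We prove Theorem 1 by weakly nonlinear geometric optics [16]. Let

$$
s=\int_1^n\frac{c(n'/r)}{c_\theta}\frac{dn'}{n'},\qquad z_\pm=\frac{s\pm v}2 .
$$

Reflection symmetry gives $z_-(x)=z_+(-x)$. Equation (3) becomes

$$
\partial_\varphi z_++\Big[1+\frac{2+\alpha}2z_+-\frac{2-\alpha}2z_-+O(z^2)\Big]\partial_xz_+
=-\frac\Gamma2(z_+-z_-)+O(z^2)\frac{dr}{d\varphi}. \tag{B1}
$$

**Holds.** Let $U(x,\sigma)$ solve the Burgers equation $U_\sigma+UU_x=0$, starting from the profile at the beginning of the hold. It is smooth below breaking and has zero mean, so it has a periodic primitive $\mathcal U$ of zero mean. With $\sigma$ given by Eq. (4), take

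$$
z_+^{\rm app}=\frac\epsilon2U(x-\varphi,\sigma)-\frac{2-\alpha}{16}\epsilon^2\,U_x(x-\varphi,\sigma)\,\mathcal U(-x-\varphi,\sigma).
$$

The Burgers equation cancels the term $z_+\partial_xz_+$ in Eq. (B1). The second part of $z_+^{\rm app}$ cancels the term $z_-\partial_xz_+$. The residual is $O(\epsilon^3)$ in every Sobolev norm and acts for a phase $O(1/\epsilon)$.

Along characteristics, $x=x_0+\sigma U(x_0,0)$. Integrating by parts and changing variables gives

$$
\frac1\pi\oint Ue^{-ijx}dx=\frac1{i\pi j}\oint \partial_{x_0}U(x_0,0)\,e^{-ij[x_0+\sigma U(x_0,0)]}dx_0 .
$$

The exponential integrates to zero against $1+\sigma\,\partial_{x_0}U$, which gives Eq. (5).

**Ramp.** We take $z^{\rm app}$ to solve the linearization of Eq. (B1). In Fourier components this is

$$
\frac{dZ_j}{d\varphi}=-ijZ_j-\frac\Gamma2(Z_j-\bar Z_j), \tag{B2}
$$

which is equivalent to Eq. (6). Each $|Z_j|$ grows by at most a factor $\exp\int|\Gamma|d\varphi$, so smoothness is preserved. The residual is $O(\epsilon^2)$ and acts for a phase $O(1)$.

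**Error.** The system for $z_\pm$ is diagonal, hence symmetric hyperbolic. While $\|z-z^{\rm app}\|_{H^5}\le\epsilon$, its energy estimate [15] reads

$$
\frac d{d\varphi}\|z-z^{\rm app}\|_{H^5}\le C\Big(\epsilon+\Big|\frac{dr}{d\varphi}\Big|\Big)\|z-z^{\rm app}\|_{H^5}+\|\text{residual}\|_{H^5}.
$$

In each of the three stages, the growth rate integrates to $O(1)$. The initial mismatch and the integrated residual are $O(\epsilon^2)$. For small $\epsilon$, the smooth solution therefore exists throughout and satisfies $z=z^{\rm app}+O(\epsilon^2)$, uniformly in $\varphi_0$.

In particular, $\lambda=O(\epsilon)$ during the holds. Thus $\int\lambda\,d\tau=O(1)$ and $\tau=O(1/\epsilon)$, and Eq. (A2) adds an error $O(\delta^2/\epsilon)$. Finally, $n-1=z_++z_-+O(\epsilon^2)$ and $nv=z_+-z_-+O(\epsilon^2)$. Division by $\epsilon$ proves Theorem 1. ∎

## Appendix C: Sign of the friction shift

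**Linear gain.** Equation (6) gives $|A_j|^2-|B_j|^2=\kappa$ at the end of the ramp. Equation (B2) gives

$$
\frac{d|Z_1|^2}{d\varphi}=-2\Gamma(\mathrm{Im}\,Z_1)^2 .
$$

A nonzero solution of Eq. (B2) cannot be real on an interval. Hence, for every $\varphi_1$,

$$
G<1\ \text{ for expansion},\qquad G>1\ \text{ for contraction}. \tag{C1}
$$

Free rotations do not change $D$, so we omit them and average over $\varphi_1$ in place of $\varphi_0$. The static reference has $D_{\rm static}=F(\sigma_1+\sigma_2)^2$.

**Part (i).** Let $F_0=\langle F(G\sigma_2)\rangle$ and $F_2=\langle F(G\sigma_2)e^{2i\varphi_1}\rangle$. By Eq. (7), the least-squares coefficients are

$$
\tilde A=A_1F_0+B_1F_2,\qquad \tilde B=A_1\bar F_2+B_1F_0 .
$$

Thus $D=\kappa(F_0^2-|F_2|^2)$, which is the equality in Eq. (9).

The two factors

$$
F_0\pm|F_2|=\big\langle F(G\sigma_2)\,[1\pm\cos(2\varphi_1-\arg F_2)]\big\rangle
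$$

are averages of $F(G\sigma_2)$ with nonnegative weights of unit mean. Since $F$ is positive and decreasing, Eq. (C1) places both above $F(\sigma_2)$ when $a>1$, and both between $0$ and $F(\sigma_2)$ when $a<1$. The logarithm of the ratio in Eq. (9) therefore has the sign of $\ln a$.

**Part (ii): the expansion.** After the first hold, Eq. (5) gives $Z_j=(-i)^{j-1}[2J_j(j\sigma_1)/j\sigma_1]e^{-ij\varphi_1}$. After the ramp,

$$
Z_1=F(\sigma_1)h_1,\qquad Z_2=-\tfrac i2\sigma_1h_2+O(\sigma_1^3),\qquad h_2=A_2e^{-2i\varphi_1}-B_2e^{2i\varphi_1}.
$$

To the order needed, the Burgers equation reads $\partial_\sigma Z_1=-\frac i2Z_2\bar Z_1$ and $\partial_\sigma Z_2=-\frac i2Z_1^2$. Integrating over the second hold gives, through second order in the ages,

$$
\frac{Z_1}{F(\sigma_1+\sigma_2)}=h_1+\frac{\sigma_1\sigma_2}4\big(h_1-h_2\bar h_1\big)+\frac{\sigma_2^2}8\big(1-|h_1|^2\big)h_1 .
$$

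The coefficients of $e^{-i\varphi_1}$ and $e^{i\varphi_1}$ in $h_2\bar h_1$ are $A_2\bar A_1$ and $-B_2\bar B_1$. In $|h_1|^2h_1$ they are $(|A_1|^2+2|B_1|^2)A_1$ and $(2|A_1|^2+|B_1|^2)B_1$. Substitution in Eq. (8) yields the two leading terms of Eq. (10), with $C_2=|A_1|^2+|B_1|^2=\langle G^2\rangle$.

The ratio $D/(\kappa D_{\rm static})$ is smooth in the ages and equals one when $\sigma_2=0$. The Taylor remainder therefore carries the stated factor $\sigma_2$.

**Part (ii): the sign.** By Eq. (C1), $1-C_2$ has the sign of $\ln a$. It remains to show the same for $1-C_1$.

Along the ramp, let $\xi=\frac12|\int\Gamma d\varphi|$ and $(\hat A_j,\hat B_j)=e^{\frac12\int\Gamma d\varphi}(A_j,B_j)$. Equation (6) gives

$$
|\hat A_j|^2-|\hat B_j|^2=1,\qquad |d\hat A_j|=|\hat B_j|\,d\xi,\qquad |d\hat B_j|=|\hat A_j|\,d\xi .
$$

Hence $|\hat A_j|+|\hat B_j|\le e^\xi$, and so

$$
1\le|\hat A_j|\le\cosh\xi,\qquad |\hat B_j/\hat A_j|\le\tanh\xi,\qquad |\arg\hat A_j|\le\int_0^\xi\tanh\xi'\,d\xi'\le\frac{\xi^2}2 .
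$$

At the end of the ramp, $C_1=\sqrt\kappa\,\mathrm{Re}\big(\hat A_2\bar{\hat A}_1^2+\hat B_2\bar{\hat B}_1^2\big)$.

For expansion, $\kappa=e^{-2\xi}$ and

$$
C_1\le e^{-\xi}(\cosh^3\xi+\sinh^3\xi)=\frac{1+3\kappa^2}{4\kappa}, \tag{C2}
$$

which is less than one for $1/3<\kappa<1$.

For contraction with $\kappa=e^{2\xi}<3$, we have $\xi<0.55$. In this range $\xi/2+\xi^2+9\xi^3/8<1$. Therefore

$$
C_1\ge e^\xi\Big[\cos\frac{3\xi^2}2-\tanh^3\xi\Big]\ge e^\xi\Big(1-\xi^3-\frac98\xi^4\Big)>e^\xi\Big(1-\xi+\frac{\xi^2}2\Big)>1 .
$$

In both cases the leading terms of Eq. (10) have the sign of $\ln a$. Their magnitude is at least a constant times $\sigma_2(\sigma_1+\sigma_2)$, so they dominate the remainder at small ages.

For sharpness, let the expansion become sudden. Then $A_j\to(1+\kappa)/2$ and $B_j\to(1-\kappa)/2$, and Eq. (C2) becomes an equality. If $\kappa<1/3$, a sufficiently short ramp therefore has $C_1>1$. Small ages with $\sigma_2\ll\sigma_1$ then give $\gamma_H>\bar\alpha$. ∎
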